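\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Cf}{\mathrm{Cf}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\stab}{\mathrm{stab}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}

\title[Orbit configuration spaces in arbitrary genus]{On the Malcev Lie algebras and the formality of orbit configuration spaces in arbitrary genus}
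\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group of automorphisms of a compact Riemann surface $S$ and let $Z$ be a finite $G$-stable subset. We give a finite presentation of the Malcev Lie algebra of the fundamental group of the orbit configuration space $\Cf_G(n,S\setminus Z)$, with no assumption on the genus or on the stabilizers. We then determine all $(S,G,Z,n)$ for which this Lie algebra is isomorphic to the completion of its associated graded, and all those for which the group is $1$-formal. Both properties hold in genus zero. In positive genus the first one fails, for instance, for the pure braid groups on at least two strands of a surface with at least two punctures. The proof rests on a study of derivations of the nilpotent quotient of class four.
\end{abstract}

\maketitle

\section*{Introduction}

The Malcev Lie algebra $\Lie(\Gamma)$ of a finitely generated group $\Gamma$ records the rational nilpotent quotients of $\Gamma$. Its associated graded $\gr\Lie(\Gamma)$ only records the successive quotients of the lower central series. The group is called \emph{filtered-formal} \cite{SW} if $\Lie(\Gamma)$ is isomorphic to the degree completion $\widehat{\gr}\Lie(\Gamma)$, and \emph{$1$-formal} if in addition $\gr\Lie(\Gamma)$ is quadratic. For configuration spaces of curves, $\Lie(\Gamma)$ has been studied by means of rational models and of flat connections, with the following results.
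\begin{enumerate}
\item Bezrukavnikov \cite{Bez} computed it for the pure braid groups of closed surfaces; see also \cite{CEE,En2}, and \cite{BMPP} for partial configuration spaces. These groups are filtered-formal, and they are $1$-formal except in genus one with at least three strands. For punctured surfaces, the graded Lie algebra of the weight filtration is described in \cite{NTU}.
\item Maassarani \cite{M1} treated the orbit configuration spaces of a finite group of homographies acting on the set $\PP^1_*$ of points with trivial stabilizer, extending the cyclic case \cite{En1}. His main theorem identifies $\Lie(\Gamma)$, $\widehat{\gr}\Lie(\Gamma)$ and an explicit completed quadratic Lie algebra. The cohomology of these spaces is computed in \cite{M2}.
\item Calaque and Gonzalez \cite{CG} obtained a presentation of $\Lie(\Gamma)$ for a finite group of translations of an elliptic curve.
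\item For free actions in any genus, Maassarani \cite{M3} showed that $\Lie(\Gamma)$ is built from the Malcev Lie algebra of the surface by extensions with free kernel, and that the space is a rational $K(\pi,1)$ unless the surface is a sphere.
\end{enumerate}
Here we take a compact Riemann surface $S$ of any genus $\gamma$, any finite group $G$ of automorphisms of $S$ and any finite $G$-stable set $Z\subset S$, possibly empty. The action on $S\setminus Z$ need not be free. We study the fundamental group $\Gamma_n$ of
\[
\Cf_G(n,S\setminus Z)=\{(z_1,\dots,z_n)\in (S\setminus Z)^n \mid z_i\neq g z_j \text{ for } i\neq j,\ g\in G\},
\]
and we determine exactly how far each assertion of the theorem of \cite{M1} extends. The answer is Theorem \ref{main}:
\begin{itemize}
\item $\Lie(\Gamma_n)$ is always the completion of an explicit Lie algebra $\p_n(S,G,Z)$ (Definition \ref{defp}). If $\gamma=0$ or $n=1$, then $\Gamma_n$ is $1$-formal.
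\item For $\gamma\geq1$ and $n\geq2$, the group $\Gamma_n$ is filtered-formal if and only if either $b_1(\Gamma_n)=2\gamma n$, or else $Z=\emptyset$, $n=2$ and $G$ acts on $H_1(S)$ by $\pm\id$. The first condition is made explicit in Proposition \ref{betti}.
\item For $\gamma\geq1$ and $n\geq2$, the group $\Gamma_n$ is $1$-formal if and only if $Z=\emptyset$ and either $G=\{1\}$ and $\gamma\geq2$, or else $n=2$ and $G$ acts on $H_1(S)$ by $\pm\id$.
\end{itemize}
The theorem of \cite{M1} is the case $S\setminus Z=\PP^1_*$. In positive genus new behaviour appears. For a free action on a closed surface of genus at least two, the three Lie algebras remain isomorphic, but $1$-formality is lost as soon as $G\neq\{1\}$ and $n\geq 2$. The pure braid groups on $n\geq2$ strands of a surface of positive genus with at least two punctures are not filtered-formal; in particular there are smooth affine surfaces whose fundamental group is not filtered-formal. For a non-trivial group of translations and $n\geq3$, the grading of the Lie algebra of \cite{CG} cannot be replaced by one generated in degree one.

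The paper is arranged as follows. Section 1 introduces the arrangement of hypersurfaces whose complement is $\Cf_G(n,S\setminus Z)$ and the Lie algebra $\p_n(S,G,Z)$. Section 2 contains reminders on Malcev Lie algebras and models, from which the presentation of $\Lie(\Gamma_n)$ is deduced in Section 3. In Section 4 we study $\p_n(S,G,Z)$ in weights two, three and four. In Section 5 we use this to show that, outside the cases listed above, the quotient of class four of $\Lie(\Gamma_n)$ has no derivation inducing the identity on its abelianization. Section 6 deals with $1$-formality and concludes.

The presentation is an application of Dupont's model \cite{Dup}, by the method of \cite{Bez} and \cite{BMPP}, and $1$-formality in genus zero also follows from \cite{Ko,Mor}. The use of derivations to detect gradings is taken from Cornulier \cite{Cor}. The main new content is the two classifications, proved in Sections 4 to 6.

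\section{The space $\Cf_G(n,S\setminus Z)$ and the Lie algebra $\p_n(S,G,Z)$}

We fix notation for the action of $G$ (\S1.1), describe the configuration space as the complement of an arrangement (\S1.2), and define the Lie algebra (\S1.3). Vector spaces, Lie algebras and homology groups are over $\Q$.

\subsection{The action of $G$ on $S$}
The surface $S$ is connected, of genus $\gamma$, and $\gamma_0$ is the genus of $S/G$. Put $H=H_1(S)$, with its $G$-invariant intersection form $\langle\,,\rangle$. Let $(a^r,b^r)_{1\leq r\leq\gamma}$ be a symplectic basis and $\omega=\sum_r a^r\wedge b^r$. To $\lambda\in\Lambda^2H$ we attach $\bar\lambda\in\mathrm{End}(H)$ by
\[
\overline{x\wedge y}\,(v)=\langle x,v\rangle y-\langle y,v\rangle x .
\]
The map $\lambda\mapsto\bar\lambda$ is injective and $\bar\omega=\id$. Let $K$ be the kernel of $G\to\mathrm{GL}(H)$.

\begin{lemma}\label{K}
If $\gamma\geq2$, then $K=\{1\}$. If $\gamma=1$, then $K$ is the group of translations in $G$, and $G/K$ acts on $H\otimes\R\simeq\C$ by roots of unity. In both cases $K$ acts freely on $S$.
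\end{lemma}
\begin{proof}
The fixed points of a non-trivial element of $G$ are isolated and of index one. By the Lefschetz formula, a non-trivial element of $K$ has $2-2\gamma$ fixed points. For $\gamma=1$, an automorphism $z\mapsto\zeta z+c$ acts on $H\otimes\R$ by $\zeta$.
\end{proof}

\subsection{The arrangement}
Let $\D$ be the set of the following smooth connected hypersurfaces of $S^n$:
\[
D_{ij}(g)=D_{ji}(g^{-1})=\{z_i=gz_j\},\qquad D_i(p)=\{z_i=p\},
\]
for $i\neq j$, $g\in G$ and $p\in Z$. The complement of their union is $\Cf_G(n,S\setminus Z)$. A \emph{stratum} is a connected component of an intersection of elements of $\D$. For a stratum $F$, let $\D_F$ be the set of $D\in\D$ containing $F$.

\begin{lemma}\label{strata}
Near each point of $S^n$ there are coordinates in which all elements of $\D$ through that point are hyperplanes. The strata $F$ of codimension two are the following.
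\begin{enumerate}
\item $F=D\cap D'$, where $D,D'$ have no index in common and are not of the form $D_j(p),D_i(gp)$. Then $\D_F=\{D,D'\}$.
\item $F=\{z_i=gz_j,\ z_k=hz_i\}$ with $i,j,k$ distinct. Then $\D_F$ consists of $D_{ij}(g)$, $D_{ki}(h)$ and $D_{kj}(hg)$.
\item $F=\{z_j=p,\ z_i=gp\}$, with $p\in Z$ or $\stab(p)\neq\{1\}$. Then $\D_F$ consists of the $D_{ij}(gh)$ for $h\in\stab(p)$, together with $D_j(p)$ and $D_i(gp)$ if $p\in Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $z\in S^n$. In each orbit containing some $z_i$, choose a point $p$ and a coordinate centred at $p$ in which $\stab(p)$ acts by roots of unity. Transport this coordinate to each $z_i$ of the orbit by an element of $G$. The hypersurfaces through $z$ then have equations $x_i=0$ or $x_i=\zeta x_j$. The list is obtained by intersecting two hypersurfaces with zero, one or two indices in common.
\end{proof}

Put $V=H_1(S^n)=V_1\oplus\dots\oplus V_n$. For $v\in H$, the copy of $v$ in $V_i$ is written $v_i$. The components of $u\in V$ are written $u^1,\dots,u^n\in H$. For $D\in\D$, the space $H_1(D)$ embeds in $V$ with image
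\[
V_D=\{u\mid u^i=gu^j\}\ \text{ if } D=D_{ij}(g),\qquad V_D=\{u\mid u^i=0\}\ \text{ if } D=D_i(p).
\]

\subsection{The Lie algebra $\p_n(S,G,Z)$}
\begin{definition}\label{defp}
The graded Lie algebra $\p_n(S,G,Z)$ is generated by $V$ in weight $1$ and, in weight $2$, by elements $X_{ij}(g)$ ($i\neq j$, $g\in G$) and $X_i(p)$ ($p\in Z$). We put $X_i(p)=0$ for $p\in S\setminus Z$ and $\omega_i=\sum_r[a^r_i,b^r_i]$. The relations are, for distinct indices $i,j,k,l$, for $v,w\in H$, $g,h\in G$ and $p,q\in Z$:
\begin{gather}
X_{ij}(g)=X_{ji}(g^{-1}),\label{r1}\\
[v_i,w_j]=\sum_{g\in G}\langle v,gw\rangle X_{ij}(g),\label{r2}\\
\omega_i+\sum_{p\in Z}X_i(p)+\sum_{j\neq i}\sum_{g\in G}X_{ij}(g)=0,\label{r3}\\
[v_k,X_{ij}(g)]=[(gv)_i+v_j,X_{ij}(g)]=[v_j,X_i(p)]=0,\label{r4}\\
[X_{ij}(g),X_{kl}(h)]=[X_{ij}(g),X_k(p)]=[X_{ij}(g),X_{kj}(hg)+X_{ki}(h)]=0,\label{r5}\\
\Big[X_i(p),\,X_j(q)+\sum_{g:\,gq=p}X_{ij}(g)\Big]=0,\label{r6}
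\end{gather}
and, for all $p\in S$,
\begin{equation}\label{r7}
\Big[X_{ij}(g),\,X_j(p)+X_i(gp)+\sum_{h\in\stab(p)}X_{ij}(gh)\Big]=0 .
\end{equation}
\end{definition}
Relation \eqref{r7} is trivial for all but finitely many $p$. For $S\setminus Z=\PP^1_*$ we recover the Lie algebra of \cite{M1}, with degrees doubled. When no confusion can arise we write $\p$ for $\p_n(S,G,Z)$. We write $\p^k$ for its part of weight $k$ and $\hat\p$ for its completion for the weight.

By \eqref{r1}, the generators of weight two are indexed by $\D$, and we denote them by $X_D$. Relation \eqref{r4} says that $[V_D,X_D]=0$. By Lemma \ref{strata}, relations \eqref{r5}--\eqref{r7} say that
\begin{equation}\label{kohno}
\Big[X_D,\sum_{D'\in\D_F}X_{D'}\Big]=0\qquad(\mathrm{codim}\,F=2,\ D\in\D_F).
\end{equation}

\begin{lemma}\label{forget}
Let $m\leq n$ and let $G'$ be a subgroup of $G$. The quotient of $\p_n(S,G,Z)$ by the ideal generated by the generators involving an index $>m$ and by the $X_{ij}(g)$ with $g\notin G'$ is $\p_m(S,G',Z)$.
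\end{lemma}
\begin{proof}
Setting these generators to zero turns each of \eqref{r1}--\eqref{r7} into either $0=0$ or the corresponding relation of $\p_m(S,G',Z)$. All relations of the latter arise in this way.
\end{proof}

\section{Reminders on Malcev Lie algebras and models}

We collect some facts on Malcev Lie algebras (\S2.1) and state the two results on models that we need (\S2.2).

\subsection{Malcev Lie algebras and Euler derivations}
For a finitely generated group $\Gamma$, the Lie algebra $\Lie(\Gamma)$ consists of the primitive elements of the completed group algebra \cite{Q}. Its filtration $(F_k)_{k\geq1}$ is given by the closures of the terms $C^k$ of its lower central series, and $\Lie(\Gamma)/F_2=H_1(\Gamma)$. We put
\[
\n(\Gamma)=\Lie(\Gamma)/F_5 ,
\]
a finite-dimensional nilpotent Lie algebra. Free groups, closed orientable surface groups and direct products of $1$-formal groups are $1$-formal; see \cite{SW}.

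\begin{lemma}\label{cover}
If $\Gamma'\subset\Gamma$ has finite index and $b_1(\Gamma')=b_1(\Gamma)$, then $\Lie(\Gamma')\simeq\Lie(\Gamma)$.
\end{lemma}
\begin{proof}
By transfer, $H_k(\Gamma')\to H_k(\Gamma)$ is onto for all $k$. It is therefore bijective for $k=1$. By the rational form of Stallings' theorem \cite{St}, a homomorphism which is bijective on $H_1$ and onto on $H_2$ induces an isomorphism of Malcev Lie algebras.
\end{proof}

We call \emph{Euler derivation} of a Lie algebra a derivation inducing the identity on the abelianization. A finite-dimensional nilpotent Lie algebra has one if and only if it has a grading generated in degree one \cite{Cor}. Only the easy direction is needed here.

\begin{lemma}\label{euler}
\begin{enumerate}
\item If $\Gamma$ is filtered-formal, then $\n(\Gamma)$ has an Euler derivation.
\item If $\n(\Gamma\times\Gamma')$ has an Euler derivation, so does $\n(\Gamma)$.
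\end{enumerate}
\end{lemma}
\begin{proof}
In (1), $\n(\Gamma)$ is graded and generated in degree one; multiply by $k$ in degree $k$. In (2), we have $\n(\Gamma\times\Gamma')=\n(\Gamma)\times\n(\Gamma')$; restrict the derivation to the first factor and project back onto it.
\end{proof}

\subsection{Models}
Let $A$ be a finite-dimensional commutative differential graded algebra with $A^0=\Q$. Let $(\xi_\alpha)$ be a basis of $A^1$ and $(x_\alpha)$ the dual basis. The \emph{holonomy Lie algebra} $\mathfrak h(A)$ is generated by the $x_\alpha$, with relations the components, in a basis of $A^2$, of
\begin{equation}\label{MC}
\sum_\alpha d\xi_\alpha\otimes x_\alpha+\sum_{\alpha<\beta}\xi_\alpha\xi_\beta\otimes[x_\alpha,x_\beta].
\end{equation}

\begin{theorem}[{\cite[\S3]{BMPP}}; see also \cite{Bez,PS}]\label{hol}
If $A$ is a rational model of a connected finite complex $M$, then $\Lie(\pi_1M)$ is isomorphic, as a filtered Lie algebra, to the completion of $\mathfrak h(A)$ for its lower central series.
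\end{theorem}

\begin{theorem}[\cite{Dup}, using \cite{Mor}]\label{OS}
Let $Y$ be a connected smooth projective complex variety, and let $\D$ be a finite set of smooth connected hypersurfaces which is locally a hyperplane arrangement. The complement of $\D$ has a finite-dimensional rational model $A$ with $A^0=\Q$ and
\[
A^1=H^1(Y)\oplus\bigoplus_{D}\Q e_D,\qquad
A^2=H^2(Y)\oplus\bigoplus_D H^1(D)e_D\oplus\bigoplus_{\mathrm{codim}\,F=2}A_F .
\]
Here $A_F$ is the second exterior power of the span of the $e_D$, $D\in\D_F$, modulo the elements $e_De_{D'}+e_{D'}e_{D''}+e_{D''}e_D$. The differential kills $H^1(Y)$ and sends $e_D$ to $[D]$. The product on $H^1(Y)$ is the cup product. Up to sign conventions, $\xi\cdot e_D=\xi|_D\,e_D$, and $e_D\cdot e_{D'}$ is the sum of its classes in the $A_F$, for $F$ a component of $D\cap D'$.
\end{theorem}

\section{The isomorphism between $\Lie(\Gamma_n)$ and $\hat\p_n(S,G,Z)$}

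In this section we compute the holonomy Lie algebra of the model of Theorem \ref{OS}. If $C^k\p$ is the lower central series of $\p$, then $\p^{\geq 2k}\subset C^k\p\subset\p^{\geq k}$. Hence $\hat\p$ is also the completion of $\p$ for its lower central series, and we give it the corresponding filtration. This is in general not the filtration by weight.

\begin{proposition}\label{pres}
There is an isomorphism of filtered Lie algebras $\Lie(\Gamma_n)\simeq\hat\p_n(S,G,Z)$.
\end{proposition}
\begin{proof}
By Lemma \ref{strata}, Theorem \ref{OS} applies to $(S^n,\D)$. The dual of $A^1$ is $V\oplus\bigoplus_D\Q X_D$. By Theorem \ref{hol}, it is enough to show that the components of \eqref{MC} are the relations of $\p$.

Let $\eta_i\in H^2(S^n)$ be the class of a point in the $i$-th factor. Let $(x^r,y^r)$ be the basis of $H^1(S)$ dual to $(a^r,b^r)$, so that $x^r_iy^r_i=\eta_i$. The diagonal of $S^2$ has class $\eta_1+\eta_2-\sum_r(x^r_1y^r_2-y^r_1x^r_2)$. Pulling back by $z\mapsto(z_i,gz_j)$ gives
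\[
[D_{ij}(g)]=\eta_i+\eta_j-\kappa_g ,
\]
where $\kappa_g\in V_i^*\otimes V_j^*$ is the bilinear form $(v,w)\mapsto\langle v,gw\rangle$. Also $[D_i(p)]=\eta_i$. So the component of \eqref{MC} on $V_i^*\otimes V_j^*$ gives \eqref{r2}, and the component on $\eta_i$ gives \eqref{r3}.

The component on $H^1(D)e_D$ gives $[V_D,X_D]=0$, which is \eqref{r4}.

Finally let $F$ be a stratum of codimension two and $D_0\in\D_F$. The $e_{D_0}e_D$ with $D\neq D_0$ form a basis of $A_F$, and $e_De_{D'}=e_{D_0}e_{D'}-e_{D_0}e_D$. The coefficient of $e_{D_0}e_D$ in \eqref{MC} is therefore, up to sign, the bracket in \eqref{kohno}. Relation \eqref{kohno} for $D_0$ follows by summing the others.
\end{proof}

\begin{corollary}\label{g0}
If $\gamma=0$ or $n=1$, then $\Gamma_n$ is $1$-formal.
\end{corollary}
\begin{proof}
If $\gamma=0$ then $V=0$, and the relations are linear or quadratic in the $X_D$. So $\p$ is quadratic once the $X_D$ are given degree one. If $n=1$, then $\Gamma_n$ is free or a closed surface group.
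\end{proof}

\section{Study of $\p_n(S,G,Z)$ in low weights}

\emph{In Sections 4 and 5, and in \S\S6.1--6.2, we assume $\gamma\geq1$ and $n\geq2$.} In this section we compute the abelianization of $\p$ (\S4.1), determine the centralizer of $V_D$ in weight two (\S4.2), and prove a linear independence statement in weight four (\S4.3).

\subsection{Weight two}
Let $T$ be the vector space with basis $(X_D)_{D\in\D}$. In $T$, put
\[
\beta_{ij}(v,w)=\sum_g\langle v,gw\rangle X_{ij}(g),\qquad
\sigma_i=\sum_pX_i(p)+\sum_{j\neq i}\sum_gX_{ij}(g).
\]
Let $U=\bigoplus_i\Lambda^2V_i\oplus T$. For $\lambda\in\Lambda^2H$, let $\lambda_i$ be its copy in $\Lambda^2V_i$. Relation \eqref{r2} eliminates the brackets between different $V_i$, so
\[
\p^2=U/\langle\rho_1,\dots,\rho_n\rangle,\qquad\rho_i=\omega_i+\sigma_i .
\]
Since $\omega\neq0$, the space $T$ embeds in $\p^2$. The subspace $N=T\cap[V,V]$ is spanned by the $\beta_{ij}(v,w)$ and the $\sigma_i$, and $\p^2/[V,V]=T/N$. By Proposition \ref{pres},
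\begin{equation}\label{b1}
b_1(\Gamma_n)=2\gamma n+\dim T/N .
\end{equation}
Let $\mu$ be the sum of the squares of the dimensions of the non-trivial irreducible complex representations of $G$ which do not occur in $H\otimes\C$.

\begin{proposition}\label{betti}
The Lie algebra $\p$ is generated by $V$ if and only if $b_1(\Gamma_n)=2\gamma n$. This happens if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $\mu=0$, $\gamma_0\geq1$ and $|Z|\leq1$;
\item[(b)] $\mu=0$, $\gamma_0=0$, $Z=\emptyset$ and $n\leq3$.
\end{enumerate}
\end{proposition}
\begin{proof}
The first assertion follows from \eqref{b1}. For fixed $i<j$, the span of the $\beta_{ij}(v,w)$ is the space of matrix coefficients of $H$, inside the space of functions on $G$. It contains the constant functions if and only if $H^G\neq0$, that is, $\gamma_0\geq1$. Its codimension is $\mu+\varepsilon$, where $\varepsilon=1$ if $\gamma_0=0$ and $\varepsilon=0$ otherwise. Hence
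\[
\dim T/N=\binom n2(\mu+\varepsilon)+n|Z|-r ,
\]
where $r$ is the rank of the $\sigma_i$ modulo the $\beta_{ij}(v,w)$. If $Z\neq\emptyset$ then $r=n$. If $Z=\emptyset$ and $\gamma_0\geq1$ then $r=0$. If $Z=\emptyset$ and $\gamma_0=0$, then $r$ is the rank of the vertex-edge incidence matrix of the complete graph, which is $1$ for $n=2$ and $n$ for $n\geq3$. The result follows.
\end{proof}

\begin{remark}\label{CW}
By the Chevalley--Weil formula \cite{CW}, a non-trivial irreducible representation $M$ occurs in $H\otimes\C$ with multiplicity
\[
(2\gamma_0-2)\dim M+\sum_{p\in S/G}\big(\dim M-\dim M^{\stab(p)}\big).
\]
So $\mu=0$ whenever $\gamma_0\geq2$. For $\gamma_0=1$, we have $\mu=0$ if and only if $G$ is generated by the stabilizers of points.
\end{remark}

\subsection{Weight three}
Let $L^3$ be the part of degree three of the free Lie algebra on $H$. The kernel of the bracket $H\otimes\Lambda^2H\to L^3$ consists of the alternating tensors. A non-zero alternating $3$-tensor has rank at least three as a map $H^*\to\Lambda^2H$. Consequently, for $v,z\in H$ and $\lambda\in\Lambda^2H$,
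\begin{equation}\label{rank}
[v,\lambda]=[z,\omega]\ \text{ in } L^3\quad\Longrightarrow\quad v\otimes\lambda=z\otimes\omega .
\end{equation}

From the presentation of $\p$ we get
\begin{equation}\label{p3}
\p^3=(V\otimes\p^2)/(J+R),\qquad R=\bigoplus_DV_D\otimes X_D ,
\end{equation}
where $J$ is the image of the Jacobi map
\[
\Lambda^3V\to V\otimes\p^2,\qquad x\wedge y\wedge z\mapsto x\otimes[y,z]+y\otimes[z,x]+z\otimes[x,y].
\]
We lift this map to $V\otimes U$ by replacing $[v_i,w_j]$ with $\beta_{ij}(v,w)$. On $\Lambda^3V_i$ it is then the inclusion of the alternating tensors in $V_i\otimes\Lambda^2V_i$. For distinct $i,j,k$ it is given by
\begin{align}
v_j\wedge\lambda_i&\mapsto v_j\otimes\lambda_i-\sum_g\bar\lambda(gv)_i\otimes X_{ij}(g),\label{J2}\\
x_i\wedge y_j\wedge z_k&\mapsto x_i\otimes\beta_{jk}(y,z)+y_j\otimes\beta_{ki}(z,x)+z_k\otimes\beta_{ij}(x,y).\label{J3}
\end{align}

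Call $D,D'\in\D$ \emph{parallel} if $V_D=V_{D'}$. The parallel classes are the sets $\{D_{ij}(gk)\mid k\in K\}$ and, if $Z\neq\emptyset$, the sets $\{D_i(p)\mid p\in Z\}$. For a class $P$, let $T_P$ be the span of the $X_D$ with $D\in P$, and put $X_P=\sum_{D\in P}X_D$.

\begin{proposition}\label{central}
Let $D_0\in\D$ have parallel class $P$. Then
\[
\{y\in\p^2\mid[V_{D_0},y]=0\}=T_P .
\]
\end{proposition}
\begin{proof}
The inclusion $\supset$ is \eqref{r4}. For the converse, put
\[
W=\bigoplus_iL^3_i\oplus\bigoplus_D(V/V_D)\otimes X_D ,
\]
where $L^3_i$ is a copy of $L^3$. Define $b:V\otimes U\to W$ by
\begin{gather*}
b(u\otimes X_D)=u\otimes X_D,\qquad b(v_i\otimes\lambda_i)=[v,\lambda]_i,\\
b(v_j\otimes\lambda_i)=\sum_g\bar\lambda(gv)_i\otimes X_{ij}(g)\qquad(j\neq i).
\end{gather*}
This map kills $R$, the alternating tensors in $V_i\otimes\Lambda^2V_i$, and the right-hand sides of \eqref{J2} and \eqref{J3}. For $j\neq i$ we have $v_j\in V_{D_i(p)}$, and $v_j\in V_{D_{ik}(g)}$ when $k\neq j$. Since $\bar\omega=\id$, it follows that
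\[
b(v_j\otimes\rho_i)=\sum_g\big((gv)_i+v_j\big)\otimes X_{ij}(g)=0 .
\]
By \eqref{p3}, $b$ induces a map from $\p^3$ to $W/b\big(\bigoplus_kV_k\otimes\rho_k\big)$.

Let $y=\sum_k\lambda^k_k+\sum_Dy_DX_D\in U$, with $\lambda^k\in\Lambda^2H$, represent an element commuting with $V_{D_0}$. For each $u\in V_{D_0}$ there are $z^1,\dots,z^n\in H$ such that $b(u\otimes y)=\sum_kb(z^k_k\otimes\rho_k)$. The component in $L^3_k$ and \eqref{rank} give
\begin{equation}\label{uz}
u^k\otimes\lambda^k=z^k\otimes\omega .
\end{equation}
Thus $\lambda^k\in\Q\omega$ for each $k$ such that $V_{D_0}$ has non-zero projection on $V_k$. Subtracting multiples of the $\rho_k$ from $y$, we may assume $\lambda^k=0$ for these $k$. Then \eqref{uz} forces all $z^k$ to vanish, so $b(u\otimes y)=0$ for all $u\in V_{D_0}$.

If $D_0=D_{ij}(g)$, all the $\lambda^k$ are now zero. If $D_0=D_i(p)$, only $\lambda^i$ remains. In that case choose $j\neq i$, put $D=D_{ij}(1)$ and take $u=v_j$. The component of $b(u\otimes y)$ at $X_D$ vanishes, which means $\overline{\lambda^i}(v)=y_Dv$ for all $v\in H$. Hence $\lambda^i=y_D\,\omega$, and we may assume $\lambda^i=0$ as well. The argument above applies to this new representative.

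We now have $y\in T$ and $\sum_Dy_D\,u\otimes X_D=0$ in $W$ for all $u\in V_{D_0}$. So $y_D=0$ unless $V_{D_0}\subset V_D$. These two spaces have the same dimension, whence $y\in T_P$.
\end{proof}

\begin{lemma}\label{JT}
The space $J\cap(V\otimes T)$ is spanned by the elements \eqref{J3} and by the elements
\begin{equation}\label{J2w}
v_j\otimes\sigma_i+\sum_g(gv)_i\otimes X_{ij}(g)\qquad(i\neq j,\ v\in H).
\end{equation}
\end{lemma}
\begin{proof}
Compose the Jacobi map with the projection to
\[
V\otimes(\p^2/T)=\bigoplus_{i,j}V_j\otimes(\Lambda^2V_i/\Q\omega_i).
\]
On $\Lambda^3V_i$ the composite is injective, since a non-zero alternating tensor does not have rank one, and it lands in the summand $j=i$. On $V_j\wedge\Lambda^2V_i$ it is the quotient map to the summand $(i,j)$, with kernel $V_j\wedge\omega_i$. On $V_i\wedge V_j\wedge V_k$ it is zero. It remains to use \eqref{J2} with $\lambda=\omega$, and $\omega_i=-\sigma_i$ in $\p^2$.
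\end{proof}

\subsection{Weight four}
We now consider $\p_2(S,K,Z)$ with $Z\neq\emptyset$. Put
\begin{gather*}
x_p=X_1(p),\qquad y_q=X_2(q),\qquad t_g=X_{12}(g),\\
s=\sum_px_p,\qquad s'=\sum_qy_q,\qquad\tau=\sum_{g\in K}t_g .
\end{gather*}
Put also $t_{p/q}=t_g$ if $p=gq$ with $g\in K$, and $t_{p/q}=0$ if $p\notin Kq$. This makes sense because $K$ acts freely. The relations become
\begin{equation}\label{small}
\begin{gathered}
{}[v_1,w_2]=\langle v,w\rangle\tau,\qquad\omega_1+s+\tau=0,\qquad\omega_2+s'+\tau=0,\\
[v_1+v_2,t_g]=[v_2,x_p]=[v_1,y_q]=0,\\
[x_p,y_q+t_{p/q}]=[t_g,y_q+x_{gq}]=0 .
\end{gathered}
\end{equation}
The remaining relation $[y_q,x_p+t_{p/q}]=0$ follows from the last line.

\begin{proposition}\label{indep}
In $\p_2(S,K,Z)$, the elements $[x_p,t_g]$, for $p\in Z$ and $g\in K$, are linearly independent.
\end{proposition}
\begin{proof}
We use the infinitesimal form of the action of a braid group on the fundamental group of a fibre, as in \cite{NTU}. Let $\f$ be the Lie algebra generated by $H$ and by symbols $x_p$, $t_g$, with the single relation $\omega+s+\tau=0$. Fix $p_0\in Z$. Then $\f$ is free on a basis of $H$, the $t_g$ and the $x_p$ with $p\neq p_0$. Its rank is at least two, so its centre is zero.

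The $[x_p,t_g]$ are independent in $\f$. Indeed, in a linear relation between them, the part of degree two in $H$ is a combination of the $[\omega,t_g]$, which shows that the coefficients of the $[x_{p_0},t_g]$ vanish. The other brackets are brackets of distinct free generators.

For $v\in H$ and $q\in Z$, define derivations of $\f$ by
\begin{align*}
\partial_vw&=\langle v,w\rangle\tau,&\partial_vx_p&=0,&\partial_vt_g&=[t_g,v],\\
\partial_qw&=0,&\partial_qx_p&=[x_p,t_{p/q}],&\partial_qt_g&=[t_g,x_{gq}],
\end{align*}
where $w\in H$. They are well defined, because $\partial_v\omega=[v,\tau]=-\partial_v\tau$ and $\partial_qs=\sum_g[x_{gq},t_g]=-\partial_q\tau$. We claim that
\[
v_1\mapsto\ad\,v,\quad x_p\mapsto\ad\,x_p,\quad t_g\mapsto\ad\,t_g,\quad v_2\mapsto\partial_v,\quad y_q\mapsto\partial_q
\]
defines a morphism $\p_2(S,K,Z)\to\mathrm{Der}(\f)$. Since $[\partial,\ad\,z]=\ad(\partial z)$, all relations \eqref{small} except $\omega_2+s'+\tau=0$ hold by construction. Put $\Theta=\sum_r[\partial_{a^r},\partial_{b^r}]$ and $\Theta'=\sum_q\partial_q$. From $\partial_v\partial_{v'}w=\langle v',w\rangle[\tau,v]$ and $\partial_v\partial_{v'}t_g=[[t_g,v],v']+\langle v,v'\rangle[t_g,\tau]$ we get
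\begin{align*}
\Theta w&=[w,\tau],&\Theta x_p&=0,&\Theta t_g&=[t_g,\omega]+2\gamma[t_g,\tau],\\
\Theta'w&=0,&\Theta'x_p&=[x_p,\tau],&\Theta't_g&=[t_g,s].
\end{align*}
So $\Theta+\Theta'+\ad\,\tau$ kills $w$ and $x_p$, and sends $t_g$ to $(2\gamma-2)[t_g,\tau]$. By Lemma \ref{K}, either $\gamma=1$, or $K=\{1\}$ and $t_g=\tau$. In both cases this is zero, which proves the claim.

The morphism sends $[x_p,t_g]$ to $\ad[x_p,t_g]$, and $\ad$ is injective on $\f$. The proposition follows.
\end{proof}

\section{Obstructions to an isomorphism between $\Lie(\Gamma_n)$ and $\widehat{\gr}\Lie(\Gamma_n)$}

We first show that an Euler derivation of $\n(\Gamma_n)$ gives rise to a derivation of a very special form (\S5.1). We deduce restrictions on $Z$ (\S5.2) and on $K$ (\S5.3). By Proposition \ref{pres}, $\n(\Gamma_n)\simeq\p/C^5\p$. This Lie algebra is graded by weight and coincides with $\p$ in weights at most four.

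\subsection{The form of an Euler derivation}
Let $\nu$ be the derivation of $\p/C^5\p$ which multiplies by the weight.

\begin{proposition}\label{form}
Suppose that $\n(\Gamma_n)$ has an Euler derivation. Then the $X_P$, for $P$ a parallel class, form a basis of $N$. Moreover there is a weight-preserving derivation $E$ of $\p/C^5\p$ such that $\nu-E$ is an Euler derivation, $E(V)=0$, and
\[
E(X_D)=X_D-c_DX_P\quad(D\in P),\qquad\text{with}\quad\sum_{D\in P}c_D=1 .
\]
\end{proposition}
\begin{proof}
Decompose the Euler derivation into components homogeneous for the weight. The weight-preserving component $\delta$ is again an Euler derivation. Put $E=\nu-\delta$. There are no commutators in weight one, so $E(V)=0$, and hence $E([V,V])=0$. For $y\in\p^2$ we have $Ey\equiv y$ modulo $[V,V]$. The kernel of $E$ on $\p^2$ is therefore exactly $[V,V]$.

Applying $E$ to $[V_D,X_D]=0$ gives $[V_D,EX_D]=0$. By Proposition \ref{central}, $E$ preserves each $T_P$. Thus $N$, the kernel of $E$ on $T$, is the direct sum of the $N\cap T_P$.

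The elements $\beta_{ij}(v,w)$ and $\sigma_i$, which span $N$, are linear combinations of the $X_P$. So $N\cap T_P\subset\Q X_P$. If the hypersurfaces of $P$ involve the index $i$, the component of $\sigma_i$ in $T_P$ is $X_P$. So $N\cap T_P=\Q X_P$. Finally $EX_D-X_D\in N\cap T_P$, which defines $c_D$, and $EX_P=0$ gives $\sum_{D\in P}c_D=1$.
\end{proof}

\subsection{Punctures}
\begin{proposition}\label{punct}
If $|Z|\geq2$, then $\n(\Gamma_n)$ has no Euler derivation.
\end{proposition}
\begin{proof}
Suppose it has one, and let $E$ be as in Proposition \ref{form}. Write $c_p$ and $c'_q$ for the constants attached to $D_1(p)$ and $D_2(q)$. Apply $E$ to relation \eqref{r6} with $(i,j)=(1,2)$, and project to $\p_2(S,K,Z)$ by Lemma \ref{forget}. This projection kills the parallel classes $\{D_{12}(gk)\}$ with $g\notin K$. With the notation of \S4.3, we obtain for all $p,q\in Z$
\[
[x_p-c_ps,\ y_q+t_{p/q}]+[x_p,\ y_q+t_{p/q}-c'_qs'-c''\tau]=0 ,
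\]
where $c''$ is a scalar depending on $p$ and $q$. By \eqref{small},
\[
[x_p,y_q+t_{p/q}]=0,\qquad[s,y_q]=-\sum_{g\in K}[x_{gq},t_g],\qquad[x_p,s']=-[x_p,\tau].
\]
Hence
\[
c_p\Big(\sum_{g\in K}[x_{gq},t_g]-[s,t_{p/q}]\Big)+(c'_q-c'')[x_p,\tau]=0 .
\]
Given $p$, choose $q\neq p$. Then $t_{p/q}\neq t_1$, so the coefficient of $[x_q,t_1]$ on the left is $c_p$. By Proposition \ref{indep}, $c_p=0$. This holds for every $p$, and contradicts $\sum_pc_p=1$.
\end{proof}

\begin{remark}
The simplest instance is $G=\{1\}$, $Z=\{p,q\}$, $n=2$. There \eqref{small} gives
\[
[x_p-x_q,\ y_p-y_q]=[s,s']\neq0 .
\]
The left side is a bracket of two indecomposable elements, while the right side lies in $C^4\p$. The proposition shows that no change of generators makes the presentation homogeneous.
\end{remark}

\subsection{Translations}
When $\gamma=1$ we choose an origin in $S$ and identify $K$ with a finite subgroup of $S$. Let $\Pi$ be the fundamental group of $\Cf_K(2,S\setminus K)$. If $K\neq\{1\}$, then $\n(\Pi)$ has no Euler derivation, by Proposition \ref{punct}.

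\begin{proposition}\label{transl}
Suppose that $K\neq\{1\}$ and that $\n(\Gamma_n)$ has an Euler derivation. Then $Z=\emptyset$, $n=2$, and $G$ acts on $H$ by $\pm\id$.
\end{proposition}
\begin{proof}
By Lemma \ref{K}, $\gamma=1$ and $K$ acts freely. Since $Z$ is $K$-stable and $|Z|\leq1$ by Proposition \ref{punct}, we have $Z=\emptyset$. Let $E$ be as in Proposition \ref{form}.

Suppose $n\geq3$. The kernel of $\p_n(S,G,\emptyset)\to\p_3(S,K,\emptyset)$ is generated by the $V_k$ with $k>3$ and by some of the $T_P$. These spaces are stable under $E$. So $\nu-E$ descends to an Euler derivation of $\n(\pi_1\Cf_K(3,S))$. The map $z\mapsto(z_3,z_1-z_3,z_2-z_3)$ identifies $\Cf_K(3,S)$ with $S\times\Cf_K(2,S\setminus K)$. By Lemma \ref{euler}(2), $\n(\Pi)$ has an Euler derivation, which is false. Thus $n=2$.

The number of parallel classes is now $d=|G/K|$, and $\dim N=d$ by Proposition \ref{form}. The space $N$ is spanned by $\sigma_1=\sigma_2$ and by the $\beta_{12}(v,w)$. The latter span a space of the same dimension as the span of the image of $G$ in $\mathrm{End}(H)$. This dimension is at most two by Lemma \ref{K}. Hence $d\leq3$, and it remains to exclude $d=3$.

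Suppose $d=3$. Place the origin at a fixed point of an element of $G\setminus K$. Then $G$ consists of the maps $z\mapsto\zeta^mz+k$, where $\zeta$ is a primitive cube root of unity, $k\in K$ and $\zeta K=K$. Consider the isogeny $(z_1,z_2)\mapsto(u,u')$ of $S^2$ given by
\[
u=z_1-z_2,\qquad u'=-\zeta(z_1-\zeta z_2),\qquad\text{so that}\quad u-u'=-\zeta^2(z_1-\zeta^2z_2).
\]
The preimage of $\Cf_K(2,S\setminus K)=\{u,\,u',\,u-u'\notin K\}$ is $\Cf_G(2,S)$. So $\Gamma_2$ has finite index in $\Pi$. For both groups $\dim T=3|K|$ and $\dim N=3$; for $\Pi$, a basis of $N$ is $\tau,s,s'$. By \eqref{b1} the first Betti numbers agree, and Lemma \ref{cover} gives $\n(\Gamma_2)\simeq\n(\Pi)$. This is again a contradiction. Hence $d\leq2$, and $G$ acts on $H$ by $\pm\id$.
\end{proof}

\section{The isomorphism between $\Lie(\Gamma_n)$, $\widehat{\gr}\Lie(\Gamma_n)$ and $\hat\p_n(S,G,Z)$}

We prove $1$-formality in the exceptional case met in Proposition \ref{transl} (\S6.1), find when $\p$ can be quadratic (\S6.2), and prove the main theorem (\S6.3). For $G=\{1\}$ and $Z=\emptyset$ we use the following known result \cite{Bez}, \cite[Theorem 1.2]{BMPP}:
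\begin{equation}\label{bez}
\pi_1\Cf_{\{1\}}(n,S)\ \text{ is $1$-formal, except when $\gamma=1$ and $n\geq3$.}
\end{equation}

\subsection{Two points and an action by signs}
\begin{proposition}\label{signs}
If $Z=\emptyset$ and $G$ acts on $H$ by $\pm\id$, then $\Gamma_2$ is $1$-formal.
\end{proposition}
\begin{proof}
Suppose first $\gamma=1$. If $G=K$, then $\Cf_G(2,S)\simeq S\times(S\setminus K)$, and $\Gamma_2$ is the product of $\Z^2$ and a free group. Otherwise, for a suitable origin, $G$ consists of the maps $z\mapsto\pm z+k$ with $k\in K$. The isogeny $(z_1-z_2,z_1+z_2)$ makes $\Cf_G(2,S)$ a finite covering of $(S\setminus K)^2$. Here $\dim T=2|K|$ and $\dim N=2$, so both spaces have first Betti number $2|K|+2$. By Lemma \ref{cover}, $\Gamma_2$ has the Malcev Lie algebra of a product of two free groups.

Suppose now $\gamma\geq2$. By Lemma \ref{K} and \eqref{bez}, we may assume $G=\{1,\iota\}$ with $\iota=-\id$ on $H$. Put $X_+=X_{12}(1)$ and $X_-=X_{12}(\iota)$. Relations \eqref{r2} and \eqref{r3} read
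\[
[v_1,w_2]=\langle v,w\rangle(X_+-X_-),\qquad\omega_1=\omega_2=-(X_++X_-).
\]
After elimination of $X_\pm$, they define a quadratic Lie algebra generated by $V$. We show that the other relations of $\p$ hold in it. These are
\[
[v_1+v_2,X_+]=[v_2-v_1,X_-]=0,\qquad[X_+,X_-]=0 .
\]
The Jacobi identity, in the form \eqref{J2w} for $(i,j)=(1,2)$ and $(2,1)$, gives
\[
[v_1+v_2,X_+]\pm[v_2-v_1,X_-]=0
\]
for both signs. So both brackets vanish. Consequently $X_+$ commutes with
\[
\sum_r[a^r_1+a^r_2,\ b^r_1+b^r_2]=(2\gamma-2)X_+-(2\gamma+2)X_- ,
\]
and hence with $X_-$. Thus $\p$ is quadratic, and we conclude by Proposition \ref{pres}.
\end{proof}

\subsection{Cubic relations}
\begin{proposition}\label{quad}
Suppose that $\p$ is generated by $V$ and quadratic. Then $Z=\emptyset$, and either $G=\{1\}$, or $n=2$ and $G$ acts on $H$ by $\pm\id$.
\end{proposition}
\begin{proof}
Since $\p$ is quadratic, $\p^3=(V\otimes\p^2)/J$. By \eqref{p3} this means $R\subset J$. For $2\leq m\leq n$, the projection to $\p_m(S,G,Z)$ maps $R$ and $J$ onto the analogous spaces. So $R\subset J\cap(V\otimes T)$ holds for $m$ points as well.

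Take $m=2$. Then $\dim R=2\gamma(|G|+2|Z|)$, while $\dim J\cap(V\otimes T)\leq4\gamma$ by Lemma \ref{JT}. Hence $Z=\emptyset$ and $|G|\leq2$.

Suppose $G=\{1,\iota\}$ with $\iota\neq1$. Still for $m=2$, identify $R$ with $H\oplus H$ by projecting $V_{D_{12}(1)}$ and $V_{D_{12}(\iota)}$ to $V_2$. The elements \eqref{J2w} become the pairs $(v,v)$ and $(v,\iota v)$. They span $H\oplus H$ only if $\iota-\id$ is invertible, that is, only if $\iota=-\id$ on $H$.

If moreover $n\geq3$, take $m=3$. There are six hypersurfaces, so $\dim R=24\gamma$. The elements \eqref{J2w} span a space of dimension at most $12\gamma$. The elements \eqref{J3} lie in the sum of the three spaces $V_k\otimes(X_{ij}(1)-X_{ij}(\iota))$ with $\{i,j,k\}=\{1,2,3\}$, which has dimension $6\gamma$. So $\dim J\cap(V\otimes T)\leq18\gamma$, a contradiction.
\end{proof}

\subsection{Proof of the main theorem}
Recall that $\gamma$ and $\gamma_0$ are the genera of $S$ and $S/G$. Recall also that $\mu=0$ means that every non-trivial irreducible representation of $G$ occurs in $H_1(S,\C)$.

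\begin{theorem}\label{main}
Let $G$ be a finite group of automorphisms of a compact connected Riemann surface $S$, let $Z\subset S$ be finite and $G$-stable, let $n\geq1$, and put $\Gamma_n=\pi_1\Cf_G(n,S\setminus Z)$.
\begin{enumerate}
\item[(A)] The filtered $\Q$-Lie algebras $\Lie(\Gamma_n)$ and $\hat\p_n(S,G,Z)$ are isomorphic. If $\gamma=0$ or $n=1$, then $\Gamma_n$ is $1$-formal.
\item[(B)] For $\gamma\geq1$ and $n\geq2$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\Lie(\Gamma_n)$, $\widehat{\gr}\Lie(\Gamma_n)$ and $\hat\p_n(S,G,Z)$ are isomorphic as filtered Lie algebras;
\item[(ii)] $\Lie(\Gamma_n)/F_5$ has a derivation inducing the identity on its abelianization;
\item[(iii)] one of the following holds:
\begin{enumerate}
\item[(a)] $\mu=0$, $\gamma_0\geq1$ and $|Z|\leq1$;
\item[(b)] $\mu=0$, $\gamma_0=0$, $Z=\emptyset$ and $n\leq3$;
\item[(c)] $Z=\emptyset$, $n=2$ and $G$ acts on $H_1(S)$ by $\pm\id$.
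\end{enumerate}
\end{enumerate}
\item[(C)] For $\gamma\geq1$ and $n\geq2$, the group $\Gamma_n$ is $1$-formal if and only if either \textup{(c)} holds, or $Z=\emptyset$, $G=\{1\}$ and $\gamma\geq2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (A) is Proposition \ref{pres} and Corollary \ref{g0}.

In part (B), (i) implies (ii) by Lemma \ref{euler}(1). Assume (ii). If $K\neq\{1\}$, Proposition \ref{transl} gives (c). If $K=\{1\}$, then since $|Z|\leq1$ by Proposition \ref{punct}, every parallel class has one element. Proposition \ref{form} then gives $N=T$, so $\p$ is generated by $V$, and Proposition \ref{betti} gives (a) or (b).

Assume (iii). In cases (a) and (b), $\p$ is generated in weight one, so $C^k\p=\p^{\geq k}$. By (A), $\gr\Lie(\Gamma_n)\simeq\p$ as graded Lie algebras, and (i) follows. In case (c), (i) follows from Proposition \ref{signs} and (A).

In part (C), the conditions are sufficient by Proposition \ref{signs} and \eqref{bez}. Conversely, let $\Gamma_n$ be $1$-formal, and suppose that (c) fails. By (B) we are in case (a) or (b), so $\p\simeq\gr\Lie(\Gamma_n)$ is generated by $V$ and quadratic. Proposition \ref{quad} gives $Z=\emptyset$ and $G=\{1\}$. Since (c) fails, $n\geq3$, and \eqref{bez} gives $\gamma\geq2$.
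\end{proof}

For free actions, which are the setting of \cite{M1,M3,CG}, the statement becomes shorter.

\begin{corollary}
Suppose that $\gamma\geq1$, $n\geq2$, and that $G$ acts freely on $S\setminus Z$.
\begin{enumerate}
\item $\Gamma_n$ is filtered-formal exactly in the following cases: $Z=\emptyset$ and $\gamma\geq2$; or $G=\{1\}$ and $|Z|\leq1$; or $Z=\emptyset$, $\gamma=1$ and $n=2$.
\item $\Gamma_n$ is $1$-formal exactly in the following cases: $Z=\emptyset$, $G=\{1\}$ and $\gamma\geq2$; or $Z=\emptyset$, $\gamma=1$ and $n=2$.
\end{enumerate}
\end{corollary}
\begin{proof}
If $|Z|\geq2$, none of (a), (b), (c) holds. If $|Z|=1$, then $G$ fixes a point, so it is cyclic. A loop around the only possible branch point of $S\to S/G$ is a product of commutators, so $G=\{1\}$ and (a) holds.

If $Z=\emptyset$, the covering $S\to S/G$ is unramified. For $\gamma\geq2$ we have $\gamma_0\geq2$, and (a) holds by Remark \ref{CW}. For $\gamma=1$ we have $G=K$ and $\mu=|G|-1$, so (a) means $G=\{1\}$ and (c) means $n=2$. Finally, an automorphism acting on $H$ by $-\id$ has Lefschetz number $2+2\gamma$, hence has fixed points. So for a free action with $\gamma\geq2$, condition (c) forces $G=\{1\}$.
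\end{proof}

\end{document}
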